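\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{A clique density theorem for the signless Laplacian spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zheng, Li and Fan showed that an $n$-vertex graph with signless Laplacian spectral radius $q(G)\ge(1-\frac1k+\varepsilon)2n$ has $\Omega_{k,\varepsilon}(n^{k+1})$ copies of $K_{k+1}$. The constant in their proof is exponentially small in $\varepsilon^{-2}$. We study the best possible constant.
\begin{itemize}
\item We determine it for all $k\ge5$ and all $\varepsilon$. It is attained by complete multipartite graphs with equal parts and at most one smaller part. This is the analogue for $q(G)$ of Reiher's clique density theorem.
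\item For $k=4$ the same formula holds when $\varepsilon\le\frac1{20}$, and at every Tur\'an density. For $k=2,3$ the formula is false. For $k=2$ and $\varepsilon\le\frac5{26}$, complete split graphs give the best constant.
\item As $\varepsilon\to0$, the best constant is asymptotic to $\frac12\varepsilon^2$ for $k=2$, and to $\frac{k-2}{2(k-1)k^{k-1}}\,\varepsilon$ for every $k\ge3$.
\end{itemize}
\end{abstract}

\section{Background}

We write $\#K_r(G)$ for the number of $r$-cliques of a graph $G$. The largest eigenvalues of the adjacency matrix $A(G)$ and of the signless Laplacian $Q(G)=D(G)+A(G)$ are denoted by $\lambda(G)$ and $q(G)$. If $G$ has $n$ vertices, then $q(G)\ge2\lambda(G)\ge4e(G)/n$. Thus a lower bound on $q(G)$ is the weakest of the three corresponding hypotheses.

\subsection{Cliques and the number of edges}

Above the Tur\'an density, a graph contains a positive proportion of all possible $r$-cliques \cite{ES}. Lov\'asz and Simonovits \cite{LS} conjectured that the smallest proportion is attained by a complete multipartite graph with equal parts and one smaller part. Razborov \cite{Raz} proved this for $r=3$, Nikiforov \cite{N11} for $r=4$, and Reiher \cite{Rei} for all $r$. In 2026, Ma, Wang and Zhu \cite{MWZ} and Li, Liu and Zhang \cite{LLZ} showed that these graphs remain optimal when the density of a smaller clique is prescribed. The preprint \cite{LSproof} announces a proof of the Lov\'asz--Simonovits conjecture; we do not use it.

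\subsection{Cliques and eigenvalues}

Bollob\'as and Nikiforov \cite{BN} proved supersaturation of cliques under a lower bound on $\lambda(G)$. Chen and Li \cite{CL} recently obtained sharp counts in a narrow range above the threshold.

For the signless Laplacian, de Abreu and Nikiforov \cite{AN} proved that $K_{k+1}$-free graphs satisfy $q(G)\le(1-\frac1k)2n$; see \cite{HJZ} for the exact bound. The corresponding supersaturation theorem is the following.

\begin{theorem}[Zheng--Li--Fan \cite{ZLF}]\label{thm:ZLF}
Let $k\ge2$ and $\varepsilon>0$. Every $n$-vertex graph with $q(G)\ge(1-\frac1k+\varepsilon)2n$ satisfies $\#K_{k+1}(G)=\Omega_{k,\varepsilon}(n^{k+1})$.
\end{theorem}

Its proof passes to a subgraph which is only guaranteed to have $6^{-6/\varepsilon^2}n$ vertices. Lou, Liu and Wang \cite{LLW} have since found, for $k\ge3$ and large $n$, the exact minimum at the Tur\'an threshold itself, where it has order $n^{k-1}$. We are not aware of an earlier sharp constant for fixed $\varepsilon>0$.

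\section{Main results}

\subsection{Cliques on at least five vertices}

Let $\frac12<\gamma<1$, and let $k\ge2$ be the integer with $1-\frac1k<\gamma\le1-\frac1{k+1}$. There are unique numbers $a\ge b>0$ such that
\begin{equation}\label{eq:ab}
ka+b=1,\qquad \frac{ka}{\gamma-\frac12+a}+\frac{b}{\gamma-\frac12+b}=2 .
\end{equation}
Explicitly, $a=\frac1k\big(\gamma+\sqrt{\gamma(k-(k+1)\gamma)/(k-1)}\,\big)$. Define
\[
F_r(\gamma)=\binom kr a^r+\binom k{r-1}a^{r-1}b .
\]
This function is continuous, and it vanishes exactly when $\gamma\le1-\frac1{r-1}$.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with $q(G)\ge2\gamma n$, where $\frac12<\gamma<1$. If $r\ge6$, or if $r=5$ and $\gamma\le\frac45$, then
\[
\#K_r(G)\ge F_r(\gamma)\,n^r .
\]
\end{theorem}

\noindent{\bf Remark.}
The bound is best possible. For a complete multipartite graph with at least three parts, of sizes $n_i$, the eigenvalue equations give
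\begin{equation}\label{eq:multi}
\sum_i\frac{n_i}{\theta+n_i}=2,\qquad\text{where } q=n+2\theta .
\end{equation}
So equality holds for $k$ parts of size $an$ and one of size $bn$, when these are integers. In general, we round the sizes after increasing $\gamma$ by $o(1)$. This shows that the minimum of $\#K_r(G)$ is $(F_r(\gamma)+o(1))n^r$.

\medskip
For $K_5$ and $\gamma>\frac45$, our bound is exact only at the Tur\'an densities.

\begin{theorem}\label{thm:five}
If $\frac34<\gamma<1$ and $G$ is an $n$-vertex graph with $q(G)\ge2\gamma n$, then
\[
\#K_5(G)\ge\gamma(2\gamma-1)(3\gamma-2)(4\gamma-3)\frac{n^5}{120}.
\]
When $1/(1-\gamma)$ is an integer, the right-hand side equals $F_5(\gamma)n^5$.
\end{theorem}

\subsection{Smaller cliques}

The complete split graph $S_{n,t}$ is the join of $K_t$ and $n-t$ isolated vertices. Put $\sigma=\gamma-\sqrt{\gamma(1-\gamma)}$. By \eqref{eq:multi}, $q(S_{n,\lceil\sigma n\rceil})=(2\gamma+o(1))n$.

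For $\gamma=\frac45$ we have $\sigma=\frac25$. This graph has asymptotically $0.352\,n^3/6$ triangles and $0.1792\,n^4/24$ copies of $K_4$. Since $F_3(\frac45)=0.48/6$ and $F_4(\frac45)=0.192/24$, Theorem \ref{thm:main} is {\bf false} for $r=3$ and $r=4$.

\begin{theorem}\label{thm:three}
If $\frac12<\gamma\le\frac9{13}$ and $G$ is an $n$-vertex graph with $q(G)\ge2\gamma n$, then
\[
\#K_3(G)\ge\sigma^2(3-2\sigma)\frac{n^3}{6}.
\]
Complete split graphs attain this bound asymptotically.
\end{theorem}

We also obtain the optimal dependence on $\varepsilon$ in Theorem \ref{thm:ZLF}, for every $k$.

\begin{coro}\label{cor}
Fix $k\ge2$. If $G$ is an $n$-vertex graph with $q(G)\ge(1-\frac1k+\varepsilon)2n$, then
\[
\frac{\#K_{k+1}(G)}{n^{k+1}}\ge(1-o(1))\cdot
\begin{cases}\varepsilon^2/2,&k=2,\\[2pt] \dfrac{(k-2)\,\varepsilon}{2(k-1)k^{k-1}},&k\ge3,\end{cases}
\]
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $n$. The constants cannot be improved.
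\end{coro}

\paragraph{Our approach.}
We first replace the spectral hypothesis by a linear inequality between clique counts (Lemma \ref{lem:spec}). Next, all clique counts of the extremal graph are affine in the size of its small part. We symmetrize the given graph while letting this size vary, which reduces the problem to the Tur\'an densities (Lemma \ref{lem:line}). What remains is an inequality in one variable.

\paragraph{Organization.}
Section \ref{sec:pre} contains the tools. Theorem \ref{thm:main} is proved in Sections \ref{sec:six} and \ref{sec:five}, Theorems \ref{thm:five} and \ref{thm:three} in Section \ref{sec:direct}, and Corollary \ref{cor} in Section \ref{sec:cor}.

\paragraph{Notation.}
A \emph{weighted graph} is a finite graph with vertex weights $w_v\ge0$. Let $c_s(G)$ be the sum of $\prod_{v\in K}w_v$ over its $s$-cliques $K$. Thus $c_0=1$, and $c_1$ is the total weight. We write $T(j,m)$ for $K_j$ with all weights $m/j$. For $0\le b\le a$, we write $L(k,a,b)$ for $K_{k+1}$ with weights $a,\dots,a,b$.

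\section{Preliminaries}\label{sec:pre}

If $b$ varies while $k$ and the total weight $ka+b$ are fixed, then
\begin{equation}\label{eq:der}
\frac{d}{db}\,c_s(L(k,a,b))=\binom{k-1}{s-2}a^{s-2}(a-b)\ge0\qquad(s\ge2).
\end{equation}
In particular, $c_s(T(j,m))$ is nondecreasing in $j$. Put
\[
P(G)=\sum_{s\ge0}(s-2)c_s(G),\qquad \phi(y)=\frac y{1+y}.
\]
For a complete graph with weights $y_i$, differentiating $\prod_i(1+zy_i)$ at $z=1$ gives
\begin{equation}\label{eq:P}
P=\Big(\sum_i\phi(y_i)-2\Big)\prod_i(1+y_i).
\end{equation}

\subsection{Two known results}

The first is the clique-to-clique density theorem, in its form for weighted graphs.

\begin{lem}[See \cite{MWZ,LLZ}]\label{lem:c2c}
Let $2\le s<r\le k+1$ and $L=L(k,a,b)$. If $c_1(G)=c_1(L)$ and $c_r(G)\le c_r(L)$, then $c_s(G)\le c_s(L)$.
\end{lem}

The second is the Kruskal--Katona bound, which in this form follows from the Loomis--Whitney inequality \cite{LW}.

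\begin{lem}\label{lem:KK}
For every weighted graph, $(s!\,c_s)^{1/s}$ is nonincreasing in $s\ge1$.
\end{lem}

\subsection{From the eigenvalue to clique counts}

The next lemma is a counterpart of the inequalities between $\lambda(G)$ and clique counts in \cite{N02,BN}. Its proof combines a quadratic program of Motzkin--Straus type \cite{MS} with the count behind the basic local occupancy inequality for the hard-core model \cite{DKPS}.

\begin{lem}\label{lem:spec}
Let $G$ be an $n$-vertex graph with $q(G)\ge n+2\theta$, where $\theta>0$. Give every vertex weight $1/\theta$. Then $G$ has an induced subgraph $H$ with $c_1(H)>2$ and
\begin{equation}\label{eq:trunc}
\sum_{s=0}^{\ell}(s-2)c_s(H)+(\ell+1)c_{\ell+1}(H)\ge0\qquad\text{for every }\ell\ge2 .
\end{equation}
In particular, $P(H)\ge0$.
\end{lem}

\begin{proof}
Let $U=J-A(G)$, where $J$ is the all-ones matrix. Note that $U_{vv}=1$. Take a nonnegative eigenvector $x$ for $q(G)$ with $\sum_vx_v=2$. Then
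\[
(n+2\theta)\|x\|^2\le x^{\mathrm T}Q(G)x=n\|x\|^2+4-\frac12\sum_{u,v}U_{uv}(x_u+x_v)^2\le n\|x\|^2+4-2x^{\mathrm T}Ux .
\]
Hence the function $\Psi(y)=2\sum_vy_v-\theta\|y\|^2-y^{\mathrm T}Uy$ satisfies $\Psi(x)\ge2$.

Let $g$ maximize $\Psi$ over $y\ge0$, and let $H$ be induced by the support of $g$. For $u\in V(H)$ we have $(Ug)_u=1-\theta g_u$. It follows that $g_u<1/\theta$ and $\sum_ug_u=\Psi(g)\ge2$. So $c_1(H)>2$.

Let $N_s$ be the number of $s$-cliques of $H$, and let $N_s(v)$ count those containing $v$. An $s$-clique either lies in the neighborhood of $v$ or contains a vertex $u$ with $U_{uv}=1$. Thus
\[
N_s\le N_{s+1}(v)+\sum_{u\in V(H)}U_{uv}N_s(u).
\]
Put $M_s=\sum_vg_vN_s(v)$, so that $M_0=0$. Multiplying by $g_v$ and summing over $v$, we get
\[
2N_s\le M_{s+1}+sN_s-\theta M_s .
\]
Divide by $\theta^s$ and sum over $0\le s\le\ell$. The terms with $M_s$ telescope, leaving
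\[
\sum_{s=0}^{\ell}(2-s)c_s(H)\le\theta^{-\ell}M_{\ell+1}\le(\ell+1)c_{\ell+1}(H).\qedhere
\]
\end{proof}

\subsection{Two symmetrization lemmas}

Let $Y=\sum_sy_sc_s$ be a linear combination of clique counts. We vary the weights of two vertices $u,v$ and use the following facts.
\begin{itemize}
\item[(S1)] If $u,v$ are nonadjacent, then every $c_s$ is affine in $(w_u,w_v)$.
\item[(S2)] If the graph is complete, then every $c_s$ is affine in $(w_u+w_v,\,w_uw_v)$. When $w_u,w_v$ are positive and distinct, this pair can be moved freely in a neighborhood of its value.
\end{itemize}
The first lemma is Bollob\'as's version \cite{Bol} of Zykov symmetrization.

\begin{lem}[Bollob\'as \cite{Bol}]\label{lem:Bol}
If $c_1(G)=m>0$, then $Y(G)\le Y(T(j,m))$ for some $j$.
\end{lem}

\begin{proof}
Maximize $Y$ over weighted graphs of total weight $m$ with at most $|V(G)|$ vertices, and choose a maximizer with the fewest vertices. Suppose it is not some $T(j,m)$. Then (S1) or (S2) applies with $w_u+w_v$ fixed. The affine function $Y$ has an interior maximum, so it is constant. We can therefore make one weight zero, a contradiction.
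\end{proof}

\begin{lem}\label{lem:line}
Let $2\le r\le k+1$ and $a>0$, and suppose that $y_s\ge0$ for all $s\ge2$. Write $L^b=L(k,a,b)$. Call $b\in[0,a]$ \emph{good} if every weighted graph $G$ with
\begin{equation}\label{eq:good}
c_1(G)=c_1(L^b),\qquad c_r(G)\le c_r(L^b)
\end{equation}
satisfies $Y(G)\le Y(L^b)$. If $0$ and $a$ are good, then every $b\in[0,a]$ is good.
\end{lem}

\begin{proof}
Suppose there is a counterexample on $N$ vertices. The pairs $(G,b)$ satisfying \eqref{eq:good} with $|V(G)|\le N$ form a compact set. Choose one that maximizes $D=Y(G)-Y(L^b)$. Subject to this, minimize $|V(G)|$, then maximize $c_1(G)$, and then maximize $c_2(G)$. Since $D>0$, we have $0<b<a$. All weights of $G$ are positive.

Assume that $G$ is not of the form $T(j,m)$, and let $(\xi,\zeta)$ be the coordinates supplied by (S1) or (S2). Every $c_s(L^b)$ is affine in $b$. So there is a line through $(\xi,\zeta,b)$ on which both $c_1(G)-c_1(L^b)$ and $c_r(G)-c_r(L^b)$ are constant. On this line $D$ is affine and has a local maximum, so $D$ is constant too.

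In case (S1), follow the line until $w_uw_v=0$ or $b\in\{0,a\}$. The first outcome contradicts the minimality of $|V(G)|$, and the second contradicts the hypothesis. In case (S2), either $c_1(G)$ varies along the line, or $b$ and $w_u+w_v$ are constant and $c_2(G)$ varies. Both contradict our choice.

Thus $G=T(j,m)$ with $m=ka+b$. By \eqref{eq:der}, $c_r(T(k+1,m))>c_r(L^b)$, so $j\le k$. Then \eqref{eq:der} gives $c_s(G)\le c_s(T(k,m))\le c_s(L^b)$ for every $s$. Hence $D\le0$, a contradiction.
\end{proof}

If $k=r-1$, then $b=0$ is automatically good. Indeed, $c_s(G)=0$ for $s\ge r$, and Lemma \ref{lem:c2c} bounds the other counts.

\section{Proof of Theorem \ref{thm:main} for $r\ge6$}\label{sec:six}

For $m>2$, let $L_m=L(k,a,b)$ be determined by $0<b\le a$ and
\[
ka+b=m,\qquad k\phi(a)+\phi(b)=2 .
\]
This is the solution of \eqref{eq:ab} for $\gamma=\frac12+\frac1m$, multiplied by $m$. Therefore
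\begin{equation}\label{eq:Lm}
c_r(L_m)=F_r(\tfrac12+\tfrac1m)\,m^r,\qquad P(L_m)=0,\qquad (k-2)a<2 .
\end{equation}

\begin{lem}\label{lem:mono}
For $r\ge5$, the function $m\mapsto c_r(L_m)$ is nonincreasing.
\end{lem}

\begin{proof}
By continuity, we may fix $k\ge r-1$. Use $b$ as the parameter. Then $k\,da/db=-(1+a)^2/(1+b)^2$, so $m$ decreases as $b$ increases. Put $A=\binom{k-1}{r-1}a^{r-1}$ and $B=\binom{k-1}{r-2}a^{r-2}$. We have
\begin{align*}
(1+b)^2\frac{dc_r}{db}&=(A+aB)(1+b)^2-(A+bB)(1+a)^2\\
&=(a-b)\big(B(1-ab)-A(2+a+b)\big).
\end{align*}
By \eqref{eq:Lm}, $A/B\le(k-4)a/4\le(1-a)/2$. Hence $A(2+a+b)\le B(1-a^2)\le B(1-ab)$, as required.
\end{proof}

\begin{lem}\label{lem:hull}
Let $K\ge6$ be an integer and $0<m\le2K/(K-3)$. For some $\mu>0$, the maximum of $(P-\mu c_6)(T(j,m))$ over $j\ge1$ is attained at $j=K$.
\end{lem}

\begin{proof}
For $j\le5$ we have $c_6=0$, and $P$ is nondecreasing in $j$. So we only consider $j\ge5$. For $0\le x\le\frac15$, define
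\[
C(y,x)=(1+yx)^{1/x},\qquad p(x)=m\,\partial_yC(m,x)-2C(m,x),\qquad t(x)=\prod_{i=1}^5(1-ix),
\]
where $C(y,0)=e^y$. Then $P(T(j,m))=p(1/j)$ and $c_6(T(j,m))=m^6t(1/j)/720$. By Rolle's theorem, $t'(x)=-15\prod_{i=1}^4(1-\omega_ix)$ with $i<\omega_i<i+1$. In particular, $t'<0$ on $[0,\frac15]$.

Put $R=p'/t'$. We show that $R$ is positive and log-convex, and that $R(0)\le R(1/K)$. It then follows that $R\le R(1/K)$ on $[0,1/K]$ and $R\ge R(1/K)$ on $[1/K,\frac15]$. Thus $p-R(1/K)\,t$ is largest at $x=1/K$, which proves the lemma.

\medskip\noindent\emph{Log-convexity.}
Integration by parts gives
\[
p(x)+m+2=\int_0^my(m-y)\,\partial_y^3C\,dy=(1-x)(1-2x)\int_0^my(m-y)E_y(x)\,dy,
\]
where $E_y(x)=(1+yx)^{-3}\exp\int_0^y\frac{dz}{1+zx}$. Therefore
\[
\frac{-p'(x)}{(1-x)(1-2x)}=\int_0^my(m-y)E_y(x)\left(\frac1{1-x}+\frac2{1-2x}+\frac{3y}{1+yx}+\int_0^y\frac{z\,dz}{(1+zx)^2}\right)dy .
\]
Sums, products and integrals of log-convex functions are log-convex. So the right-hand side is positive and log-convex in $x$. The same holds for $(1-x)(1-2x)/(-t'(x))$, because $\omega_1>1$ and $\omega_2>2$. The product of these two functions is $R$.

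\medskip\noindent\emph{Comparison of $R(0)$ and $R(1/K)$.}
Put $u=mx$ and
\[
h(u)=\int_0^1\frac{z\,dz}{(1+uz)^2}=\frac{\log(1+u)-\phi(u)}{u^2}.
\]
Since $-\partial_xC=y^2h(yx)C$, we have
\[
-p'(x)=m^3C(m,x)B(u),\qquad B(u)=\frac{h(u)}{1+u}+xh'(u).
\]
Hence $p'(x)/p'(0)=2e^{-m}C(m,x)B(u)$.

From now on fix $x=1/K\le\frac16$. The integral for $h$ shows that $h'<0$ and $h''\le-3h'/(1+u)$, so $B'<0$. Also, $e^{-m}C(m,x)$ decreases with $m$. Thus $p'(x)/p'(0)$ is smallest when $m=2/(1-3x)$, and we take this value.

Now $m/(1+u)-2=\phi(u)$. Using $uh'=(1+u)^{-2}-2h$, we obtain $mB(u)=\frac{\log(1+u)}{u(1+u)}$. The inequality $\log(1+u)\ge2u/(2+u)$ yields
\begin{align*}
\frac{p'(x)}{p'(0)}&=\frac2m\cdot\frac{\log(1+u)}{u(1+u)}\exp\Big(-\frac{u-\log(1+u)}{x}\Big)\\
&\ge\frac{(1-3x)^3}{(1-x)(1-2x)}\exp\Big(-\frac{2x}{(1-2x)(1-3x)}\Big).
\end{align*}
On $[0,\frac16]$, the convex function $2/((1-2x)(1-3x))$ lies below its chord $2+24x$. Moreover,
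\[
2x+24x^2\le\tfrac{16}3x+\tfrac{47}9x^2\le-\log\big((1-x)(1-2x)(1-\tfrac73x)\big).
\]
Consequently,
\[
\frac{p'(x)}{p'(0)}\ge(1-3x)^3(1-\tfrac73x)=\frac{t'(x)}{t'(0)}+x^2\big(3-\tfrac{254}{15}x+23x^2\big)\ge\frac{t'(x)}{t'(0)}.
\]
This says that $R(1/K)\ge R(0)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} for $r\ge6$}]
We may assume $\gamma>1-\frac1{r-1}$. Put $\theta=(\gamma-\frac12)n$ and $m_0=n/\theta$. Take $H$ from Lemma \ref{lem:spec}, and let $m=c_1(H)\in(2,m_0]$. It suffices to prove $c_r(H)\ge c_r(L_m)$, since Lemma \ref{lem:mono} and \eqref{eq:Lm} then give
\[
\#K_r(G)\ge\theta^rc_r(H)\ge\theta^rc_r(L_{m_0})=F_r(\gamma)n^r .
\]

Suppose that $c_r(H)<c_r(L_m)$. Decrease the small weight of $L_m$ slightly, keeping the total weight fixed. By \eqref{eq:der} and \eqref{eq:Lm}, we obtain $L=L(k,a,b)$ with $k\ge r-1$ and
\[
a\le\frac2{k-2},\qquad c_r(H)\le c_r(L),\qquad P(L)<0 .
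\]
By Lemma \ref{lem:c2c}, $c_6(H)\le c_6(L)$.

Apply Lemma \ref{lem:line} with $Y=P$ and clique size $6$. The endpoint graphs have the clique counts of $T(K,Ka)$ for $K\in\{k,k+1\}$, and $a\le2/(K-3)$. For $K\ge6$, Lemmas \ref{lem:Bol} and \ref{lem:hull} show that $T(K,Ka)$ maximizes $P-\mu c_6$ among all weighted graphs of its total weight. So this endpoint is good. For $K=5$ it is automatically good. We conclude that $P(H)\le P(L)<0$, contrary to Lemma \ref{lem:spec}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for $r=5$}\label{sec:five}

Here we replace $P$ by the truncated sum $Y=c_3+2c_4+3c_5+\frac{23}4c_6$.

\begin{lem}\label{lem:Y}
Let $L=L(4,a,b)$ with $0<a\le1$. If $c_1(G)=c_1(L)$ and $c_5(G)\le c_5(L)$, then $Y(G)\le Y(L)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:line} and the remark after it, we may assume $b=a$. Put $\delta_s=a^{-s}c_s(G)-\binom5s$. Then $\delta_5\le0$, and $\delta_3,\delta_4\le0$ by Lemma \ref{lem:c2c}. Hence
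\[
Y(G)-Y(L)\le a^6\big(\delta_3+2\delta_4+\tfrac{23}4\delta_6\big).
\]
It is enough to show that $Z=7.3\,\delta_5-\delta_3-2\delta_4-\frac{23}4\delta_6$ is nonnegative for every graph of total weight $5a$. By Lemma \ref{lem:Bol}, we need only check $T(j,5a)$.

For $j\le4$ we have $\delta_5=-1$, $\delta_6=0$ and $\delta_3+2\delta_4\le-\frac{935}{128}<-7.3$. For $j\ge5$, put $z=1-5/j\in[0,1)$. Then
\begin{align*}
24(\delta_3+2\delta_4)&=z(800+410z+60z^2),\\
24\delta_5&=z(154+269z+154z^2+24z^3),\qquad \delta_6=\tfrac56z(1+\delta_5).
\end{align*}
These give $24Z\ge z(209+815z-225z^2-563z^3-115z^4)\ge0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} for $r=5$}]
We may assume $\frac34<\gamma\le\frac45$. Define $\theta,m_0,H,m$ as in Section \ref{sec:six}, and write $c_s=c_s(H)$. Now $\frac{10}3\le m_0<4$, so $L_{m_0}$ has five vertices.

Suppose that $c_5<c_5(L_{m_0})$. As before, we find $L=L(4,a,b)$ of total weight $m_0$ with $a\le1$, $c_5<c_5(L)$ and $P(L)<0$. The last inequality says that $Y(L)<2+m_0$.

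By Lemma \ref{lem:mono}, $c_5<c_5(L_{10/3})=(\frac23)^5<0.132$. Thus $(120c_5)^{1/5}<\frac74$. Lemma \ref{lem:KK} gives $6c_6\le\frac74c_5$ and $7c_7\le\frac74c_6$. In particular, $c_6<0.04$. Inequality \eqref{eq:trunc} with $\ell=6$ now yields
\[
Y(H)\ge2+m,\qquad\text{and hence}\qquad c_3+2c_4-m>1 .
\]

We next raise the total weight to $m_0$. Let $\tau=m_0/m\ge1$. Replace each vertex of $H$ by $N$ nonadjacent copies of weight $\tau/(N\theta)$. Then keep each edge independently with probability $\tau^{-1/2}$. The resulting graph $H_N$ has total weight $m_0$. As $N\to\infty$, $c_s(H_N)$ converges in probability to $\tau^{s-s(s-1)/4}c_s$. So $c_5(H_N)\to c_5$, and $Y(H_N)-m_0$ converges to
\[
\tau^{3/2}c_3+2\tau c_4+3c_5+\tfrac{23}4\tau^{-3/2}c_6-\tau m
\ge Y(H)-m+(\tau-1)\big(c_3+2c_4-m-\tfrac{69}8c_6\big)\ge2 .
\]
For large $N$, some outcome therefore has $c_5(H_N)\le c_5(L)$ and $Y(H_N)>Y(L)$. This contradicts Lemma \ref{lem:Y}. Hence $\#K_5(G)\ge\theta^5c_5(L_{m_0})=F_5(\gamma)n^5$.
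\end{proof}

\section{Proofs of Theorems \ref{thm:five} and \ref{thm:three}}\label{sec:direct}

For a weighted graph, let $q(G)$ be the largest eigenvalue of the symmetric matrix with diagonal entries $\sum_{u\sim v}w_u$, with entries $\sqrt{w_uw_v}$ on edges, and with zeros elsewhere. This is continuous and homogeneous in the weights. For unit weights it is the usual $q(G)$.

\begin{lem}\label{lem:complete}
Let $\eta>0$. Suppose that $q(G)\ge1$ and $(c_r+\eta c_1)(G)<\eta$. Then some complete weighted graph $G'$ has $q(G')=1$ and $(c_r+\eta c_1)(G')\le(c_r+\eta c_1)(G)$.
\end{lem}

\begin{proof}
Let $G'$ minimize $c_r+\eta c_1$ among weighted graphs with $q\ge1$ and at most $|V(G)|$ vertices. Choose it with the fewest vertices. Since $c_1(G')<1$, a vertex of weight zero contributes only an eigenvalue less than $1$, and could be deleted. So all weights are positive. By minimality, $G'$ is connected and $q(G')=1$.

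Write the Perron vector as $(\sqrt{w_v}f_v)_v$, where $f>0$. Then
\begin{equation}\label{eq:E}
\sum_{uv\in E(G')}w_uw_v(f_u+f_v)^2-\sum_vw_vf_v^2=0 .
\end{equation}
Suppose that $u,v$ are nonadjacent. With $f$ fixed, the left-hand side is affine in $(w_u,w_v)$. Along a line on which it vanishes, we keep $q\ge1$ by the Rayleigh principle. The affine function $c_r+\eta c_1$ must be constant on this line. Following it until a weight vanishes contradicts the choice of $G'$.
\end{proof}

Let $m=c_1(G')<1$ and $\theta=(1-m)/2$, and let $a_i$ be the weights of $G'$. As in \eqref{eq:multi},
\begin{equation}\label{eq:con}
\sum_ia_i=m,\qquad\sum_i\phi(a_i/\theta)=2 .
\end{equation}

\begin{lem}\label{lem:smooth}
Fix $m$ and $N$ for which \eqref{eq:con} has a nonnegative solution $(a_1,\dots,a_N)$. Among the corresponding weightings of $K_N$,
\begin{itemize}
\item[\rm(i)] $c_3$ is minimized by one with $a_1\ge a_2=\dots=a_N$;
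\item[\rm(ii)] $c_5$ is minimized by one whose positive weights form some $L(k,a,b)$.
\end{itemize}
\end{lem}

\begin{proof}
Divide all weights by $\theta$. Choose three of them, $y_1\ge y_2\ge y_3$, with elementary symmetric functions $\pi_1,\pi_2,\pi_3$. Let $e_j$ be the elementary symmetric functions of the other weights, and let $\rho\le2$ be the sum of their $\phi$-values.

For fixed $\pi_1$, the second equation in \eqref{eq:con} prescribes $\rho\pi_2+(1+\rho)\pi_3$. So we may add $(1+\rho)\epsilon$ to $\pi_2$ and $-\rho\epsilon$ to $\pi_3$, provided that the cubic
\[
(X-y_1)(X-y_2)(X-y_3)+\epsilon\big((1+\rho)X+\rho\big)
\]
has three nonnegative roots. By the intermediate value theorem, this holds for small $\epsilon<0$ if $y_2>y_3$. It holds for small $\epsilon>0$ if $y_1>y_2$ and $y_3>0$. The move changes $c_2$ by $(1+\rho)\epsilon$, and it changes $c_r$ by $\epsilon((1+\rho)e_{r-2}-\rho e_{r-3})$.

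(i) Since $e_1\ge\rho$, a move with $\epsilon<0$ does not increase $c_3$. Hence a minimizer of $c_3$ with the smallest $c_2$ has $y_2=y_3$ in every triple.

(ii) We claim that $(1+\rho)e_3\le\rho e_2$. Let $W$ be a sum of independent Bernoulli variables whose means are the $\phi$-values of the other weights. Then $\mathbb EW=\rho$, and $\Pr(W=j)$ is proportional to $e_j$.

By Hoeffding \cite{Hoe}, for a given mean the expectation of any function of $W$ is maximized when the probabilities take at most one value besides $0$ and $1$. So it suffices to prove $(1+\rho)\Pr(W=3)\le\rho\Pr(W=2)$ for $W=i+\mathrm{Bin}(N',\frac{\rho-i}{N'})$, where $i\le2$. If $\Pr(W=3)>0$, then
\[
\frac{\Pr(W=3)}{\Pr(W=2)}=\frac{\rho-i}{3-i}\cdot\frac{N'+i-2}{N'+i-\rho}\le\frac\rho3\le\frac\rho{1+\rho}.
\]
This proves the claim. Thus a move with $\epsilon>0$ does not increase $c_5$. A minimizer of $c_5$ with the largest $c_2$ therefore has $y_1=y_2$ in every positive triple.
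\end{proof}

In both proofs below, we give each vertex of $G$ weight $1/(2\gamma n)$. Then $q(G)\ge1$ and $c_1(G)=1/(2\gamma)$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:five}}]
Define $\psi$ on $[\frac12,1]$ by
\[
\psi\Big(\frac{1+x}2\Big)=\frac{(1-x^2)(1-2x)(1-3x)}{3840}\qquad(0\le x\le\tfrac13),
\]
and by $\psi=0$ on $[\frac23,1]$. The numerator has second derivative $10+30x-72x^2>0$, and its derivative at $\frac13$ is negative. So $\psi$ is convex and nonincreasing. The theorem asserts that $c_5(G)\ge\psi(c_1(G))$.

We first prove this for $L(k,a,b)$ satisfying \eqref{eq:con}. Solving these equations gives
\[
m=1-2(k-1)a(1-ka),\qquad \frac1{2k}\le a\le\frac1{2(k-1)},
\]
and $m$ increases with $a$. Differentiation gives
\[
\frac{dc_5}{dm}=-\binom k4\frac{a^3\big(2-3(k-1)a\big)}{k-1},
\]
which is nonincreasing in $a$ on this interval. Thus $c_5$ is concave in $m$ for each $k$. At both ends of the interval the positive weights are equal, and $c_5=\psi(m)$. Since $\psi$ is convex, $c_5\ge\psi(m)$ throughout.

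Let $\kappa-\eta m$ be the tangent to $\psi$ at $1/(2\gamma)<\frac23$. Then $\eta>0$, and $\kappa\le\eta$ because $\psi(1)=0$. If $c_5(G)<\psi(c_1(G))$, then $(c_5+\eta c_1)(G)<\kappa$. Lemmas \ref{lem:complete} and \ref{lem:smooth}(ii) now produce some $L(k,a,b)$ satisfying \eqref{eq:con} with $c_5<\kappa-\eta m\le\psi(m)$. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:three}}]
Put $z_0=\sigma/(2\gamma)$. Then $1-2z_0+2z_0^2=1/(2\gamma)$, and $\gamma\le\frac9{13}$ gives $0<z_0\le\frac16$. Set $\eta=\frac12z_0(1-2z_0)$ and
\[
\varphi(z)=\tfrac16z^2(3-8z+6z^2)+\eta(1-2z+2z^2).
\]
We have
\[
\varphi'(z)=(1-2z)(z-z_0)(1-2z_0-2z),\qquad
\varphi(\tfrac12)-\varphi(z_0)=\frac{(1-2z_0)^3(1-6z_0)}{48}\ge0 .
\]
So $z_0$ minimizes $\varphi$ on $[0,\frac12]$, and $\varphi(z_0)\le\varphi(0)=\eta$. The theorem asserts that $(c_3+\eta c_1)(G)\ge\varphi(z_0)$.

Suppose this fails. Take $G'$ from Lemma \ref{lem:complete}, with $m=c_1(G')<1$. Pad it with zero weights and apply Lemma \ref{lem:smooth}(i) as $N\to\infty$. Along a subsequence, $a_2+\dots+a_N$ tends to some $z$ with
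\[
\phi\Big(\frac{m-z}\theta\Big)+\frac z\theta=2,\qquad c_3(G')\ge\frac{z^2(3m-2z)}6 .
\]
The equation gives $m=1-2z+2z^2$ and $0<z\le2\theta=2z(1-z)$. Hence $z\le\frac12$, and
\[
(c_3+\eta c_1)(G')\ge\varphi(z)\ge\varphi(z_0),
\]
a contradiction. Finally, $S_{n,\lceil\sigma n\rceil}$ has $(\sigma^2(3-2\sigma)+o(1))n^3/6$ triangles.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Let $\gamma=1-\frac1k+\varepsilon$. For $k=2$ we have $\sigma=\varepsilon+O(\varepsilon^2)$, and Theorem \ref{thm:three} gives both assertions.

For $k\ge3$, the solution of \eqref{eq:ab} has $b=\frac{k(k-2)}{2(k-1)}\varepsilon+O(\varepsilon^2)$. Therefore
\[
F_{k+1}(\gamma)=a^kb=\frac{(k-2)\,\varepsilon}{2(k-1)k^{k-1}}+O(\varepsilon^2).
\]
This proves sharpness. For $k\ge4$, the lower bound follows from Theorem \ref{thm:main}.

Let $k=3$. Take $H$ from Lemma \ref{lem:spec} with $\theta=(\frac16+\varepsilon)n$. Write $c_s=c_s(H)$ and $m=c_1$, so that $2<m\le6/(1+6\varepsilon)$. Since $\#K_4(G)\ge(n/6)^4c_4$, it suffices to show that $c_4\ge36\varepsilon-O(\varepsilon^{5/4})$.

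We may assume $c_4\le36\varepsilon$, so $c_5=O(\varepsilon^{5/4})$ by Lemma \ref{lem:KK}. For small $\varepsilon$, there is $L(3,a,b)$ of total weight $m$ with $a^3b=c_4$ and $b=O(\varepsilon)$. Lemma \ref{lem:c2c} gives
\[
c_3\le a^3+3a^2b=\frac{m^3}{27}+\frac{2c_4}a+O(\varepsilon^2).
\]
Inserting this in \eqref{eq:trunc} with $\ell=4$, we obtain
\[
\frac{(6-m)(m+3)^2}{27}=2+m-\frac{m^3}{27}\le\Big(2+\frac2a\Big)c_4+O(\varepsilon^{5/4}).
\]
It follows that $m=6-O(\varepsilon)$ and $a=2+O(\varepsilon)$. The same inequality then gives
\[
c_4\ge6-m-O(\varepsilon^{5/4})\ge36\varepsilon-O(\varepsilon^{5/4}).
\]
This completes the proof. \qed

\section{Concluding remarks}

The table shows where the minimum density of $K_r$ subject to $q(G)\ge2\gamma n$ has been determined here.

\begin{center}
\begin{tabular}{cll}
\toprule
$r$ & range of $\gamma$ & minimum of $\#K_r(G)/n^r$ as $n\to\infty$\\
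\midrule
$\ge6$ & all & $F_r(\gamma)$\\
$5$ & $\gamma\le\frac45$, or $1/(1-\gamma)$ an integer & $F_5(\gamma)$\\
$4$ & only asymptotically, as $\gamma\downarrow\frac23$ & $(1+o(1))(\gamma-\frac23)/36$\\
$3$ & $\frac12<\gamma\le\frac9{13}$ & $\sigma^2(3-2\sigma)/6$\\
\bottomrule
\end{tabular}
\end{center}

We have not settled the remaining cases. For $r=5$, Lemma \ref{lem:smooth}(ii) shows that the expected graphs are optimal among complete multipartite graphs. However, the analogue of Lemma \ref{lem:hull} for $c_5$ fails, so the argument of Section \ref{sec:six} does not apply.

\begin{conj}
Theorem \ref{thm:main} holds for $r=5$ and all $\gamma$.
\end{conj}

\begin{problem}
Determine the minimum density of $K_4$ for $\gamma>\frac23$, and of triangles for $\gamma>\frac9{13}$.
\end{problem}

\end{document}
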